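\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ca}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\sU}{\mathscr U}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
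\newcommand{\eoc}{\hfill$\square$\medskip}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title[Product rigidity for crossed products]{Product rigidity for crossed products and its failure for full group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a product of $n$ icc, non-amenable, bi-exact groups. We show that $\cL(\G)$ remembers the product structure in all of its crossed product decompositions by icc groups. If $\cL(\G)^t=\cB\rtimes\La$ with $\La$ icc and $\cB$ an arbitrary tracial von Neumann algebra, then the action is induced from a finite index subgroup for which both the group and the base split into $n$ matching factors. The case $\cB=\mathbb C$ is the product rigidity theorem of Chifan, Diaz-Arias and Drimbe. We also show that bi-exactness cannot be weakened to fullness: there are icc groups $G$ and $\La$ such that $\cL(\La)\cong\cL(G\times G)$ and $\cL(G)$ is full, although no finite index subgroup of $\La$ is a non-trivial direct product.
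\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The von Neumann algebra of a direct product of groups is the tensor product of the von Neumann algebras of the factors. \emph{Product rigidity} is the converse phenomenon: for suitable $\G_1,\dots,\G_n$, every group $\La$ with $\cL(\La)\cong\cL(\G_1\times\dots\times\G_n)$ must be a direct product. It was discovered for icc hyperbolic groups by Chifan, de Santiago and Sinclair \cite{CdSS15}, following the unique prime factorization theorem of Ozawa and Popa \cite{OP03}. Chifan, Diaz-Arias and Drimbe then proved it for all icc, non-amenable, bi-exact groups \cite[Theorem A]{CDD20}, and used it to produce $W^*$-superrigid products.

Later results cover factors with suitable s-malleable deformations \cite{Dr20}, relatively solid groups and certain amalgams \cite{CD26}, and group algebras twisted by scalar cocycles \cite{CN26}. In each of them the unknown decomposition is a group von Neumann algebra, possibly twisted. For group actions, Drimbe \cite{Dr19} and Ding and Drimbe \cite{DD25} proved an orbit equivalence analogue for products of actions of bi-exact groups with property (T).

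Two questions arise. The first is whether the product structure is visible in \emph{every} decomposition $\cB\rtimes\La$ of the factor, when nothing is known about $\cB$ or its position. The second is whether a geometric hypothesis such as bi-exactness is needed at all. Some hypothesis is, since all icc amenable groups have the same factor, and non-amenable indecomposable groups can have McDuff factors \cite{CdSS17}. These examples come from central sequences. By contrast, tensor decompositions of full factors are very rigid \cite{IM19}, so one could hope that product rigidity holds whenever the factors $\cL(\G_i)$ are full. We answer the first question positively for icc groups $\La$, and we show that this hope is false.

\subsection{Statements of the main results}

Our first theorem extends \cite[Theorem A]{CDD20} from group von Neumann algebras to crossed products.

\begin{main}\label{A}
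Let $\G=\G_1\times\dots\times\G_n$ be a product of icc, non-amenable, bi-exact groups and let $t>0$. Assume that $\cM:=\cL(\G)^t=\cB\rtimes\La$, where $\La\ca\cB$ is any trace preserving action of an icc group on a tracial von Neumann algebra.

Then there are a projection $p\in\cZ(\cB)$ and a finite index subgroup $\La_1\times\dots\times\La_n\leqslant\La$ such that $\La\ca\cB$ is induced from $\La_1\times\dots\times\La_n\ca\cB p$. Moreover, there are scalars $t_i>0$ with $t_1\cdots t_n=t\tau(p)$, a unitary $u\in p\cM p$, and von Neumann subalgebras $\cB_i\subseteq\cM_i:=u\cL(\G_i)^{t_i}u^*$ such that
\[
\cB p=\cB_1\ot\cdots\ot\cB_n\quad\text{and}\quad \cB p\rtimes\La_i=\cM_i\ot\Big(\bar\bigotimes_{j\neq i}\cB_j\Big)\quad\text{for all }i.
\]
\end{main}

If $\cB$ is a factor then $p=1$, and $\La$ itself splits. For $\cB=\mathbb C$ we recover \cite[Theorem A]{CDD20}, with a different proof. The base $\cB$ need not be amenable and the action need not be free or outer. The groups $\La_i$ may be amenable, infinitely generated or trivial.

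The passage to finite index cannot be avoided, since $\cL(\G_1\times\G_1)^2=\mathbb C^2\rtimes(\G_1\wr\mathbb Z/2)$. Neither can the icc assumption. Indeed, if $K$ is the kernel of a surjection $\mathbb F_2\times\mathbb F_2\to\mathbb Z$ that is non-trivial on both factors, the conclusion fails for $\cL(\mathbb F_2\times\mathbb F_2)=\cL(K)\rtimes\mathbb Z$.

For abelian $\cB$ we obtain a rigidity result for actions that requires neither property (T) nor uniqueness of Cartan subalgebras.

\begin{mcor}\label{B}
Let $\G$ be as in Theorem \ref{A}, and let $\La\ca Y$ be a probability measure preserving action of an icc group such that $L^\infty(Y)\rtimes\La$ is stably isomorphic to $\cL(\G)$. Then $\La\ca Y$ is induced from a product action $\La_1\times\dots\times\La_n\ca Y_1\times\dots\times Y_n$ of a finite index subgroup, and $L^\infty(Y_i)\rtimes\La_i$ is stably isomorphic to $\cL(\G_i)$ for all $i$.
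\end{mcor}

This applies to every action of an icc group that is stably $W^*$-equivalent to a product of Bernoulli actions $G_i\ca\mathbb T^{G_i}$ of non-amenable bi-exact groups, for instance free groups. The reason is that $\mathbb Z\wr G_i$ is icc and bi-exact \cite[Corollary 15.3.9]{BO08}.

Our second theorem shows that the statement with no hypothesis other than fullness is false, already for $\cB=\mathbb C$.

\begin{main}\label{C}
There is an icc group $G$, which is an increasing union of finitely generated virtually free groups, such that $\cL(G)$ is a full factor and the following holds. For every $n\geq2$ there is an icc group $\La$ with $\cL(\La)\cong\cL(G^n)$ such that no finite index subgroup of $\La$ is a direct product of two non-trivial groups.
\end{main}

To our knowledge, these are the first tensor decompositions of a product of full group factors that are invisible in a $W^*$-equivalent group. The twisted algebra in \cite[Theorem F]{CN26} also comes from an indecomposable group, but that factor is prime by \cite[Theorem A]{CN26}. Our groups are inner amenable and infinitely generated. We do not settle whether product rigidity holds for all groups that are not inner amenable, or for all property (T) groups.

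As in earlier work, the proof of Theorem \ref{A} starts from the comultiplication $\Delta:\cM\to\cM\ot\cL(\La)$ of Popa and Vaes \cite{PV09}. The usual route continues with Ioana's ultrapower technique \cite{Io11} and the splitting theorem of \cite{DHI16}. Instead, we show that the relative commutants of the algebras $\Delta(\cM_{\hat i})$ form an exact tensor decomposition of $\cM\ot\cL(\La)$. The splittings of $\La$ and $\cB$ are then read off from this decomposition.

The group $G$ in Theorem \ref{C} is modelled on Vaes' inner amenable group with a full factor \cite{Va09}. We obtain $G^n$ and $\La$ as inductive limits of the same groups along different embeddings, and compare the limits by approximate intertwining. This general scheme appears in Shlyakhtenko's work on $L^2$-Betti numbers \cite{Sh26}. What makes it work here is a family of finite expander groups whose group algebras are almost matrix algebras. For such a group $A$, the flip of $A\times A$ is almost inner on the group algebra.

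\subsection{Organization of the paper}

Section \ref{s:prel} collects the tools we use. Section \ref{s:split} proves a splitting criterion for crossed products that does not involve bi-exactness. In Section \ref{s:biexact} we verify its hypotheses and deduce Theorem \ref{A} and Corollary \ref{B}. Section \ref{s:finite} constructs the finite groups, and Section \ref{s:counter} proves Theorem \ref{C}.

\section{Preliminaries}\label{s:prel}

\subsection{Notations and terminology}

Groups are countable, and the trivial group counts as icc. Von Neumann algebras have separable predual. We write $\cZ(\cM)$ for the center and $\sU(\cM)$ for the unitary group of $\cM$. The basic construction of $\cQ\subseteq\cM$ is $\langle\cM,e_\cQ\rangle$, with canonical trace ${\rm Tr}$. A II$_1$ factor is \emph{full} if every bounded sequence that asymptotically commutes with each of its elements is asymptotically scalar in $\|\cdot\|_2$.

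For $I\subseteq\{1,\dots,n\}$ let $\hat I$ be its complement, and put $\hat i=\widehat{\{i\}}$. Subproducts of direct and tensor products are written $\La_I$ and $\cM_I$. The canonical unitaries of $\cB\rtimes\La$ are $u_g$, and those of $\cL(\La)$ are $v_g$. For $K\subseteq\La$, we denote by $P_K$ the orthogonal projection onto the closed span of $\{\cB u_g:g\in K\}$. The action $\La\ca\cB$ is \emph{induced} from $\La_0\ca\cB p$ if $p\in\cZ(\cB)$ is a projection with stabilizer $\La_0$ whose translates form a partition of unity. In that case $p(\cB\rtimes\La)p=\cB p\rtimes\La_0$.

\subsection{Intertwining and relative amenability}

Let $\cA,\cQ\subseteq\cM$ be tracial von Neumann algebras, and let $\mathscr G\subseteq\sU(\cA)$ be a group generating $\cA$. By Popa's theorem \cite[Theorem 2.1 and Corollary 2.3]{Po03}, the following conditions are equivalent, and we then write $\cA\prec\cQ$:
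\begin{enumerate}
\item No sequence $a_k\in\mathscr G$ satisfies $\|E_\cQ(xa_ky)\|_2\to0$ for all $x,y\in\cM$.
\item $L^2(\cM)$ has a non-zero $\cA$-$\cQ$-subbimodule that is finitely generated over $\cQ$.
\item $L^2\langle\cM,e_\cQ\rangle$ has a non-zero $\cA$-central vector.
\item There are projections $p\in\cA$ and $q\in\cQ$, a $*$-homomorphism $\theta:p\cA p\to q\cQ q$, and a non-zero partial isometry $v\in q\cM p$ with $\theta(x)v=vx$ for all $x\in p\cA p$.
\end{enumerate}
We write $\cA\prec^s\cQ$ if $\cA z\prec\cQ$ for all non-zero projections $z\in\cA'\cap\cM$. The algebra $\cA z$ is \emph{amenable relative to} $\cQ$ if $z\langle\cM,e_\cQ\rangle z$ has an $\cA z$-central positive functional that restricts to the trace on $z\cM z$ \cite{OP07}. We use the following facts.
\begin{enumerate}
\item[(F1)] If $\cA\prec\cQ$, then $\cA z\prec^s\cQ$ for some non-zero projection $z$ commuting with the normalizer of $\cA$. If $\cA\prec\cQ$ and $\cQ\prec^s\cP$, then $\cA\prec\cP$ \cite[Lemma 2.4]{DHI16}.
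\item[(F2)] If $\cA\prec^s\cQ$, then $\cA$ is amenable relative to $\cQ$. If $\cA z$ is amenable relative to $\cQ$ for some non-zero projection $z\in\cA'\cap\cM$, then $z$ can be chosen to commute with the normalizer of $\cA$ \cite[Lemma 2.6]{DHI16}. Relative amenability is transitive \cite[Proposition 2.4]{OP07}.
\item[(F3)] Let $\cQ_1,\cQ_2$ be subproducts of a tensor decomposition of $\cM$ into factors. If $\cA\prec^s\cQ_j$ for $j=1,2$, then $\cA\prec^s\cQ_1\cap\cQ_2$ \cite[Lemma 2.8(2)]{DHI16}. The same holds for relative amenability \cite[Proposition 2.7]{PV11}.
\item[(F4)] Let $\cM=\cP\ot\cQ$, $\cN_0\subseteq\cN_1$ and $\cA\subseteq\cM\ot\cN_0$. Then $\cA\prec\cQ\ot\cN_0$ in $\cM\ot\cN_0$ if and only if $\cA\prec\cQ\ot\cN_1$ in $\cM\ot\cN_1$. Indeed, in both cases it suffices to test condition (1) on $x,y\in\cP\otimes1$.
\end{enumerate}

\subsection{Tensor factors and bimodules}

Let $\cM$ be a II$_1$ factor. A subfactor $\cP$ is a \emph{tensor factor} if $\cM=\cP\ot(\cP'\cap\cM)$. In that case $\cQ=\cP\ot(\cP'\cap\cQ)$ for every intermediate algebra $\cP\subseteq\cQ\subseteq\cM$ \cite{GK96}.

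A decomposition $\cM=\bar\bigotimes_i\cM_i$ into II$_1$ factors yields decompositions $\cM=\bar\bigotimes_iu\cM_i^{t_i}u^*$, where $u\in\sU(\cM)$ and $\prod_it_i=1$. We call these decompositions, and their corresponding tensor factors, \emph{stably conjugate} to the original ones. Equivalently, $\cM=\bar\bigotimes_i\cM_i^\circ$ is stably conjugate to $\cM=\bar\bigotimes_i\cM_i$ when $L^2(\cM)\cong\bigotimes_i\cK_i$ for some left $\cM_i$-modules $\cK_i$, with the right action of $\cM_i^\circ$ being the commutant of $\cM_i$ on $\cK_i$.

\begin{lemma}[{\cite[Proposition 12]{OP03}}]\label{OP}
Let $\cP\subseteq\cM$ be a tensor factor, and let $\cA\subseteq\cM$ be a II$_1$ subfactor such that $\cA'\cap\cM$ is a factor. If $\cA\prec\cP$, then $\cA$ is contained in a tensor factor stably conjugate to $\cP$.
\end{lemma}

Given a tensor factor $\cP\subseteq\cM$, we call an $\cM$-bimodule \emph{$\cP$-trivial} if it is a multiple of $L^2(\cP)$ as a $\cP$-bimodule. This property passes to subbimodules.

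\begin{lemma}\label{triv}
Let $\cP\subseteq\cM$ be a tensor factor and let $\cH$ be an $\cM$-bimodule.
\begin{enumerate}
\item $\cH$ is $\cP$-trivial if and only if it is generated by its $\cP$-central vectors. In this case $\cH\cong L^2(\cP)\otimes\cH_0$ for a $(\cP'\cap\cM)$-bimodule $\cH_0$.
\item If $\cQ$ is a tensor factor commuting with $\cP$, then $\cH$ is $(\cP\ot\cQ)$-trivial if and only if it is both $\cP$-trivial and $\cQ$-trivial.
\item If $\cH$ is $\cP$-trivial and $\cQ$ is stably conjugate to $\cP$, then $\cH$ is $\cQ$-trivial.
\end{enumerate}
\end{lemma}

\pf Let $\cH_0$ be the space of $\cP$-central vectors. By uniqueness of the trace, $x\otimes\xi\mapsto x\xi$ defines an isometry $L^2(\cP)\otimes\cH_0\to\cH$. Its range is the subbimodule generated by $\cH_0$. This gives (1), and (2) follows by applying (1) twice. For (3), note that being of the form $L^2(\cP)\otimes\cH_0$ is preserved and detected by compression with a non-zero projection $p\otimes q\in\cP\ot(\cP'\cap\cM)$. Stably conjugate decompositions have unitarily conjugate compressions of this kind. \eop

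\section{A splitting criterion for crossed products}\label{s:split}

In this section $n\geq2$ and
\[
\cM=\cM_1\ot\cdots\ot\cM_n=\cB\rtimes\La,
\]
where the $\cM_i$ are II$_1$ factors, $\La$ is icc, and $\La\ca\cZ(\cB)$ is weakly mixing. Put $\cN=\cL(\La)$ and $\tM=\cM\ot\cN$. Define $\Delta:\cM\to\tM$ by $\Delta(bu_g)=bu_g\otimes v_g$, and let
\[
\cA_i=\Delta(\cM_{\hat i})'\cap\tM.
\]
Note that $\Delta(\cM_i)\subseteq\cA_i$.

\begin{theorem}\label{criterion}
Assume that for every $i$ we have
\begin{equation}\label{hyp}
\Delta(\cM_{\hat i})\prec\cM_{\hat i}\ot\cN\qquad\text{and}\qquad\cA_i\prec\cM_i\ot\cN.
\end{equation}
Then $\La=\La_1\times\dots\times\La_n$. Moreover, after replacing $(\cM_i)_i$ by a stably conjugate decomposition, there are subalgebras $\cB_i\subseteq\cM_i$ such that $\cB\rtimes\La_I=\cM_I\ot\cB_{\hat I}$ for all $I\subseteq\{1,\dots,n\}$.
\end{theorem}

The proof needs four lemmas. The first one does not use \eqref{hyp}.

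\begin{lemma}\label{erg}
In an $(\cM\otimes1)$-trivial $\tM$-bimodule, every $\Delta(\cM)$-central vector is $\tM$-central. In particular, $\Delta(\cM)'\cap\tM=\mathbb C1$.
\end{lemma}

\pf Write the bimodule as $L^2(\cM)\otimes\cH_0$. A $\Delta(\cM)$-central vector $\xi$ lies in $L^2(\cB'\cap\cM)\otimes\cH_0$ and is fixed by ${\rm ad}(u_g)\otimes{\rm ad}(v_g)$ for all $g$.

The conjugation representation of $\La$ on $L^2(\cM)\ominus L^2(\cB)$ is weakly mixing. Indeed, if $(\eta_k)_k$ is an orthonormal basis of a finite dimensional invariant subspace, then $g\mapsto\sum_k\|P_{\{g\}}\eta_k\|_2^2$ is a summable class function on $\La\setminus\{e\}$, so it vanishes. Since $E_\cB(\cB'\cap\cM)=\cZ(\cB)$, the representation on $L^2(\cB'\cap\cM)\ominus\mathbb C1$ is weakly mixing as well. Hence $\xi=1\otimes\eta$, and $\eta$ is $\cN$-central. \eop

For the rest of the section we assume \eqref{hyp}.

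\begin{lemma}\label{exact}
We have $\tM=\cA_1\ot\cdots\ot\cA_n$. Each $\cA_i$ contains a tensor factor $\cP_i$ of $\tM$ that is stably conjugate to $\cM_i\otimes1$.
\end{lemma}

\pf Let $\cC_i=\cA_i'\cap\tM\supseteq\Delta(\cM_{\hat i})$. The centers of $\cA_i$ and $\cC_i$ commute with $\Delta(\cM)$, so both algebras are factors. Apply Lemma \ref{OP} to the two relations in \eqref{hyp} and take relative commutants. This gives tensor factors $\cP_i\subseteq\cA_i$ and $\cQ_i\subseteq\cC_i$ of $\tM$ that are stably conjugate to $\cM_i\otimes1$ and $\cM_{\hat i}\otimes1$, respectively.

Put $\cQ=\cA_i\vee\cC_i$. The bimodule $L^2\langle\tM,e_\cQ\rangle$ is generated by $e_\cQ$, which is central for $\cP_i$ and for $\cQ_i$. By Lemma \ref{triv}, this bimodule is $(\cM\otimes1)$-trivial. Since $e_\cQ$ is also $\Delta(\cM)$-central, Lemma \ref{erg} shows that it commutes with $\tM$. Thus $\tM=\cQ=\cA_i\ot\cC_i$.

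As $\Delta(\cM_i)'\cap\cA_i=\mathbb C1$, it follows that $\Delta(\cM_i)'\cap\tM=\cC_i$. Hence $\cA_j\subseteq\cC_i$ for $j\neq i$, and the $\cA_i$ are commuting tensor factors. Their joint relative commutant commutes with $\Delta(\cM)$, so it is trivial. \eop

\begin{lemma}\label{upgrade}
In an $(\cM\otimes1)$-trivial $\tM$-bimodule $\cH$, every $\Delta(\cM_i)$-central vector $\xi$ is $\cA_i$-central.
\end{lemma}

\pf Make $\cH\otimes L^2(\cA_{\hat i})$ into a bimodule over $\tM=\cA_i\ot\cA_{\hat i}$, with $\cA_i$ acting on the first leg and $\cA_{\hat i}$ on the second. It is $\cP_i$-trivial because $\cH$ is. For $j\neq i$ it is $\cP_j$-trivial because $\cP_j$ is a tensor factor of $\cA_{\hat i}$. By Lemma \ref{triv} it is $(\cM\otimes1)$-trivial. The vector $\xi\otimes1$ is $\Delta(\cM)$-central, so Lemma \ref{erg} applies. \eop

Let $\Sigma\leqslant\La$. Call a set $X\subseteq\sU(\cM)$ \emph{tight modulo} $\Sigma$ if for every $\varepsilon>0$ there is a finite set $F\subseteq\La$ with $\|x-P_{F\Sigma}x\|_2\leq\varepsilon$ for all $x\in X$. If a group of unitaries is tight modulo $\Sigma$, then the algebra it generates intertwines into $\cB\rtimes\Sigma$. A set that is tight modulo $\Sigma$ and modulo $\Sigma'$ is tight modulo $\Sigma\cap\Sigma'$, since $F\Sigma\cap F'\Sigma'$ is a finite union of cosets of $\Sigma\cap\Sigma'$.

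\begin{lemma}\label{tight}
If $\cM_i\prec\cB\rtimes\Sigma$ for all $i\in I$, then the group $\prod_{i\in I}\sU(\cM_i)$ is tight modulo $\Sigma$. In particular, $\cM_I\prec\cB\rtimes\Sigma$.
\end{lemma}

\pf First let $I=\{i\}$. Consider the basic construction
\[
\cS=\langle\tM,e_{\cM\ot\cL(\Sigma)}\rangle=\cM\ot\langle\cN,e_{\cL(\Sigma)}\rangle,
\]
and note that $L^2(\cS)$ is $(\cM\otimes1)$-trivial. Let $z$ be the supremum of the upward directed family of finite trace projections in $\Delta(\cM_i)'\cap\cS$. By Lemma \ref{upgrade}, each of these projections commutes with $\cA_i$. The family is also invariant under conjugation by $\sU(\cA_{\hat i})$. Therefore $z$ commutes with $\tM$, and so $z=1\otimes z_0$ with $z_0$ commuting with $\cN$.

Take a non-zero $\cM_i$-$(\cB\rtimes\Sigma)$-subbimodule $\cK\subseteq L^2(\cM)$ that is finitely generated on the right. The closure of $\Delta(\cK)(\cM\ot\cL(\Sigma))$ is $\Delta(\cM_i)$-invariant and finitely generated on the right, so it lies in the range of $z$. Thus for $0\neq\xi\in\cK$, the vector $\Delta(\xi)=\sum_gP_{\{g\}}\xi\otimes v_g$ is fixed by $1\otimes z_0$. It follows that $z_0$ fixes some $v_g$. Hence $z_0=1$.

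Given $\varepsilon>0$, choose a finite trace projection $q\in\Delta(\cM_i)'\cap\cS$ with $\|q\hat1-\hat1\|_2\leq\varepsilon$. The projections $\Pi_F=1\otimes P_{F\Sigma}\in\cS$ increase to $1$. For $x\in\sU(\cM_i)$ we have
\[
\|x-P_{F\Sigma}x\|_2=\|(1-\Pi_F)\Delta(x)\hat1\|_2\leq\varepsilon+\|(1-\Pi_F)q\Delta(x)\hat1\|_2\leq\varepsilon+\|(1-\Pi_F)q\|_{2,{\rm Tr}}.
\]
The last term tends to zero as $F$ grows, so $\sU(\cM_i)$ is tight modulo $\Sigma$.

The same argument applies to $s\Sigma s^{-1}$, so $\sU(\cM_i)u_s$ is tight modulo $\Sigma$ for every $s\in\La$. Now let $X\subseteq\sU(\cM)$ be tight modulo $\Sigma$. Its elements $y$ are uniformly approximated by sums $\sum_{s\in F}u_sE_{\cB\rtimes\Sigma}(u_s^*y)$, with $F$ a fixed finite set of coset representatives. Each $P_{F'\Sigma}$ is right $(\cB\rtimes\Sigma)$-modular. Hence $\sU(\cM_i)X$ is tight modulo $\Sigma$, and the general case follows by induction. \eop

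\noindent{\bf Proof of Theorem \ref{criterion}.} Write $C(g)$ for the centralizer of $g$ in $\La$, and define
\[
\La_i=\{g\in\La:\ \cM_j\prec\cB\rtimes C(g)\text{ for all }j\neq i\}.
\]
For a normal subgroup $\Theta\lhd\La$, let $\cE(\Theta)\subseteq\tM$ be the von Neumann algebra spanned by the elements $bu_g\otimes v_h$ with $g^{-1}h\in\Theta$. It is generated by $\Delta(\cM)$ and $1\otimes\cL(\Theta)$.

\begin{claim}\label{c1}
We have $\La=\La_1\times\dots\times\La_n$ and $\cA_i\subseteq\cE(\La_i)$ for all $i$.
\end{claim}

\noindent{\it Proof of Claim \ref{c1}.} The set $\La_i$ is invariant under conjugation and inversion. Since $C(g)\cap C(h)\leqslant C(gh)$, Lemma \ref{tight} shows that it is a normal subgroup. If $g\in\La_i\cap\La_j$ with $i\neq j$, then Lemma \ref{tight} gives $\cM\prec\cB\rtimes C(g)$. This forces $[\La:C(g)]<\infty$, so $g=e$. Thus the $\La_i$ commute pairwise.

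As a $\Delta(\cM)$-bimodule, $L^2(\tM)$ is the orthogonal sum, over representatives $g$ of the conjugacy classes, of the bimodules $\cH_g$ generated by $1\otimes v_g$. For $x,y\in\cM$ we have
\[
\langle\Delta(x)(1\otimes v_g)\Delta(y),1\otimes v_g\rangle=\tau(E_{\cB\rtimes C(g)}(x)y).
\]
Hence $\cH_g\cong L^2\langle\cM,e_{\cB\rtimes C(g)}\rangle$. If an element of $\cA_i$ has a non-zero component in $\cH_g$, that component is $\cM_{\hat i}$-central, and so $g\in\La_i$. This proves $\cA_i\subseteq\cE(\La_i)$.

By Lemma \ref{exact}, it follows that $\cE(\La_1\cdots\La_n)=\tM$, that is, $\La=\La_1\cdots\La_n$. The product is direct because $\La$ has trivial center. \eoc

It remains to split $\cB$. For $I\subseteq\{1,\dots,n\}$ put
\[
\cE_I=\cE(\La_I),\qquad e_I=e_{\cB\rtimes\La_{\hat I}},\qquad\hM_I=\langle\cM,e_I\rangle,\qquad\cR_I=\cM_{\hat I}'\cap\hM_I.
\]
All the algebras $\hM_I$ lie in $\hM:=\langle\cM,e_\cB\rangle$.

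\begin{claim}\label{c2}
For $\emptyset\neq I\subsetneq\{1,\dots,n\}$, the $\cM$-bimodule $L^2(\hM_I)$ is $\cM_{\hat I}$-trivial. Consequently, $\hM_I=\cR_I\ot\cM_{\hat I}$ and ${\rm Tr}$ is semifinite on $\cR_I$.
\end{claim}

\noindent{\it Proof of Claim \ref{c2}.} We first show that $\cM_i\prec\cB\rtimes\La_i$. Since $\cP_i\subseteq\cE_i$, we have $\cM_i\otimes1\prec\cE_i$. On the other hand, for $a,x,b\in\cM$ and $g,h\in\La$,
\[
\|E_{\cE_i}((a\otimes v_g)(x\otimes1)(b\otimes v_h))\|_2=\|P_{gh\La_i}(axb)\|_2.
\]
So a sequence witnessing $\cM_i\nprec\cB\rtimes\La_i$ would also witness $\cM_i\otimes1\nprec\cE_i$. By Lemma \ref{tight} we conclude that $\cM_{\hat I}\prec\cB\rtimes\La_{\hat I}$.

Next, $\cA_I\subseteq\cE_I$ gives $\cE_I=\cA_I\ot(\cE_I\cap\cA_{\hat I})$. As $\cA_{\hat I}\subseteq\cE_{\hat I}$ and $\cE_I\cap\cE_{\hat I}=\Delta(\cM)$, we get
\[
\cE_I=\cA_I\ot\Delta(\cM_{\hat I}).
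\]
We also have $\cE_I=\cD\ot\cL(\La_I)$, where $\cD\cong\cM$ is spanned by the elements $bu_g\otimes v_{g_{\hat I}}$. Here $g_{\hat I}$ is the component of $g$ in $\La_{\hat I}$. Moreover,
\begin{equation}\label{square}
E_\cD\circ\Delta=\Delta\circ E_{\cB\rtimes\La_{\hat I}}.
\end{equation}

Hence $\Delta(\cM_{\hat I})\prec\cD$ inside $\cE_I$. By Lemma \ref{OP}, the algebra $\Delta(\cM_{\hat I})$ lies in a tensor factor of $\cE_I$ stably conjugate to $\cD$. The bimodule $L^2\langle\cE_I,e_\cD\rangle$ is $\cD$-trivial, so Lemma \ref{triv} shows that it is $\Delta(\cM_{\hat I})$-trivial. By \eqref{square}, its $\Delta(\cM)$-subbimodule generated by $e_\cD$ is isomorphic to $L^2(\hM_I)$. This proves the first assertion. The second follows because the $\cM_{\hat I}$-central vectors of $L^2(\hM_I)$ are the square integrable operators affiliated with $\cR_I$. \eoc

Let $J$ be the canonical conjugation on $L^2(\cM)$, and let $\alpha_g={\rm ad}(Ju_gJ)$ be the dual action of $\La$ on $\hM$. The fixed point algebra of $\La_{\hat I}$ is $\hM_I$. In particular $\La_i$ preserves $\cR_i$, and it acts trivially on $\cR_{\hat i}$ and on $\cR_j\subseteq\cR_{\hat i}$ for $j\neq i$.

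\begin{claim}\label{c3}
We have $\hM=\cR_1\ot\cdots\ot\cR_n$.
\end{claim}

\noindent{\it Proof of Claim \ref{c3}.} Identify $\ell^2(\La_I)\otimes L^2(\cM)$ with $L^2(\hM_I)$ by $\delta_g\otimes x\mapsto u_ge_Iu_g^*x$. Then $\cM$ acts on the right through the second leg, and $bu_h$ acts on the left as $v_{h_I}\otimes bu_h$. The projections $u_ge_Iu_g^*$ act diagonally on $\ell^2(\La_I)$, and $\alpha|_{\La_I}$ is the right regular representation on the first leg.

Take $I=\{i\}$. An operator on $L^2(\hM_i)$ that commutes with the right action of $\cM$ and with $\alpha(\La_i)$ lies in $\cL(\La_i)\ot\cM$. The inclusion of the left copy of $\cM$ in this algebra is isomorphic to $\Delta(\cM)\subseteq\cE_i$, which has trivial relative commutant. Since $L^2(\hM_i)=L^2(\cR_i)\otimes L^2(\cM_{\hat i})$, we conclude that
\begin{equation}\label{irr}
\text{the two actions of $\cM_i$, together with $\alpha(\La_i)$, are irreducible on $L^2(\cR_i)$.}
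\end{equation}

The same identifications give $L^2(\hM)\cong L^2(\hM_i)\otimes_\cM L^2(\hM_{\hat i})$, compatibly with the left action of $\hM_i$, the right action of $\cM$, and $\alpha(\La_i)$. By Claim \ref{c2}, this space equals $L^2(\cR_i)\otimes L^2(\cR_{\hat i})$. The left action of $\cR_i$, the right action of $\cM_i$, and $\alpha(\La_i)$ all act on its first leg.

Left multiplication by an element of $\cR_{\hat i}$ commutes with both actions of $\cM_i$ and with $\alpha(\La_i)$. By \eqref{irr}, it acts on the second leg only. So $\cR_i$ and $\cR_{\hat i}\supseteq\bigvee_{j\neq i}\cR_j$ generate their spatial tensor product. As this holds for each $i$, we get $\bigvee_i\cR_i=\bar\bigotimes_i\cR_i$. This algebra contains $\cM$ and every $e_i$, hence also $e_\cB=e_1\cdots e_n$. \eoc

\begin{claim}\label{c4}
As a left $\hM$-module, $L^2(\cM)\cong\cK_1\otimes\dots\otimes\cK_n$ for some $\cR_i$-modules $\cK_i$.
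\end{claim}

\noindent{\it Proof of Claim \ref{c4}.} The fixed point algebra $\hM^\La=\cM$ is a factor. Hence $\La$ is ergodic on $\cZ(\hM)$ and $\La_i$ is ergodic on $\cZ(\cR_i)$. In particular, the semifinite algebra $\cR_i$ is either of type I or of type II. Call a non-zero finite projection in an infinite amplification of one of these algebras \emph{balanced} if it is equivalent to all its $\alpha$-translates. Balanced projections have central support $1$. The Jones projections $e_\cB$ and $e_i$ are balanced, since $\alpha_g$ acts on them as ${\rm ad}(u_g^*)$.

Each $\cR_i\ot\mathbb B(\ell^2)$ contains a balanced projection $r_i$. In the type I case, take an abelian projection with central support $1$. In the type II case, use the center valued trace to find $r_i$ with $r_i\otimes1\sim e_i$ in the amplification of $\hM_i=\cR_i\ot\cM_{\hat i}$.

Now $r=r_1\otimes\dots\otimes r_n$ and $e_\cB$ are both balanced. The ratio of their center valued traces is $\alpha$-invariant, hence constant. So the center valued trace of $e_\cB$ is $c$ times that of $r$, for some $c>0$. If all $\cR_i$ are of type I, then $r$ is abelian and $c$ is an integer. In every case we can therefore replace one $r_i$ by a projection with $c$ times its center valued trace. After this change $r\sim e_\cB$. Since $L^2(\cM)\cong L^2(\hM)e_\cB$, the claim follows by taking for $\cK_i$ the module associated with $r_i$. \eoc

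Under the isomorphism of Claim \ref{c4}, $J\cM J$ is the tensor product of the commutants of the algebras $\cM_i$ on $\cK_i$. Write these commutants as $J\cM_i^\circ J$. Then $\cM=\bar\bigotimes_i\cM_i^\circ$ is stably conjugate to the original decomposition. The algebra $J\cM_i^\circ J$ commutes with $\cM$ and with all $\cR_j$, $j\neq i$. These generate $\hM_{\hat i}=(J(\cB\rtimes\La_i)J)'$. Therefore
\[
\cM_i^\circ\subseteq\cB\rtimes\La_i\quad\text{for all }i.
\]

Finally, let $E_i$ be the expectation onto $\cB\rtimes\La_{\hat i}$. It is $\cM_{\hat i}^\circ$-bimodular, so it preserves $\cM_i^\circ$, where it coincides with $E_\cB$. Putting $\cB_i=\cB\cap\cM_i^\circ$, we get $E_i=E_{\cB_i}\otimes{\rm id}$ on $\cM_i^\circ\ot\cM^\circ_{\hat i}$. The product of the $E_i$ over $i\in\hat I$ is the expectation onto $\cB\rtimes\La_I$. Thus $\cB\rtimes\La_I=\cM_I^\circ\ot\cB_{\hat I}$. \eop

\section{Product rigidity for bi-exact groups}\label{s:biexact}

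Bi-exactness enters through the following theorem of Ozawa, in the form recorded in \cite[Section 3]{CDD20}, and through proper proximality.

\begin{theorem}[{\cite[Theorem 15.1.5 and Lemma 15.3.3]{BO08}}]\label{ozawa}
Let $G=G_1\times\dots\times G_m$ be a product of non-amenable bi-exact groups. If $\cQ\subseteq q\cL(G)q$ has non-amenable relative commutant, then $\cQ\prec\cL(G_{\hat l})$ for some $l$.
\end{theorem}

We need a version in which the index is prescribed. A statement of this kind for direct sums of bi-exact groups appears in \cite{DD25}. We include a short proof of the case we use.

\begin{lemma}\label{solid}
Let $\cP=\cP_1\ot\cdots\ot\cP_m$, where each $\cP_l$ is an amplification of $\cL(G_l)$ for an icc, non-amenable, bi-exact group $G_l$. Let $\cA\subseteq\cP$ be a von Neumann subalgebra with $\cA\nprec\cP_{\hat k}$. Then $(\cA'\cap\cP)z$ is amenable relative to $\cP_{\hat k}$ for some non-zero projection $z$ commuting with $\cA'\cap\cP$.
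\end{lemma}

\pf Choose a minimal set $S$ with $\cA\prec\cP_S$. Then $k\in S$ and $\cA$ is diffuse. Take $\theta:p\cA p\to q\cP_Sq$ and $v$ as in Popa's theorem. We may assume that the support of $E_{\cP_S}(vv^*)$ is $q$. By minimality and \cite[Remark 3.8]{Va08}, $\theta(p\cA p)$ does not intertwine into a proper subproduct of $\cP_S$. After shrinking $p$, we can view $q\cP_Sq$ as a corner of $\cL(G_S)$. Theorem \ref{ozawa} then shows that $\cC=\theta(p\cA p)'\cap q\cP_Sq$ is amenable.

We have $v(\cA'\cap\cP)v^*\subseteq\theta(p\cA p)'\cap q\cP q=\cC\ot\cP_{\hat S}$, and $v^*v\in(\cA'\cap\cP)p$. Hence $\cA'\cap\cP\prec(\cC\oplus\mathbb C(1-q))\ot\cP_{\hat S}$. The latter algebra is amenable relative to $\cP_{\hat S}\subseteq\cP_{\hat k}$, so (F1) and (F2) finish the proof. \eop

\begin{proposition}\label{verify}
In the setting of Section \ref{s:split}, assume that each $\cM_i$ is an amplification of $\cL(\G_i)$ for an icc, non-amenable, bi-exact group $\G_i$. Then \eqref{hyp} holds.
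\end{proposition}

\pf The normalizers of $\Delta(\cM_I)$ and of $\Delta(\cM_I)'\cap\tM$ generate algebras containing $\Delta(\cM)$. By Lemma \ref{erg}, (F1) and (F2), for these algebras $\prec$ implies $\prec^s$. Similarly, relative amenability under a non-zero projection of the relative commutant implies relative amenability.

Let $e$ be the Jones projection of $1\otimes\cN\subseteq\tM$. For $x,y\in\cM$ and $g,h\in\La$ we have
\[
\langle\Delta(x)(1\otimes v_g)e\Delta(y),(1\otimes v_h)e\rangle=\delta_{g,h}\tau(x)\tau(y).
\]
The vectors $(1\otimes v_g)e$ generate $L^2\langle\tM,e\rangle$ as a $\Delta(\cM)$-bimodule, so this bimodule is a multiple of the coarse one. As $\cM_i$ is non-amenable, $\Delta(\cM_i)$ is not amenable relative to $1\otimes\cN$. By (F3), there is an index $k(i)$ such that
\begin{equation}\label{nonam}
\Delta(\cM_i)\text{ is not amenable relative to }\cM_{\widehat{k(i)}}\ot\cN.
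\end{equation}

We claim that
\begin{equation}\label{comm}
\cC_i:=\Delta(\cM_i)'\cap\tM\prec^s\cM_{\widehat{k(i)}}\ot\cN.
\end{equation}
Write $k=k(i)$ and suppose that \eqref{comm} fails. Since $\cN\subseteq\cM$, we may view $\tM$ inside $\cM\ot\cM$, where $\cC_i\nprec\cM_{\hat k}\ot\cM$ by (F4). By Lemma \ref{solid}, $\Delta(\cM_i)z$ is amenable relative to $\cM_{\hat k}\ot\cM$ for some non-zero projection $z\in\Delta(\cM_i)'\cap(\cM\ot\cM)$. Let $\varphi$ be a functional witnessing this. Then $T\mapsto\varphi(zTz)$ is a $\Delta(\cM_i)$-central positive functional on $\langle\cM,e_{\cM_{\hat k}}\rangle\ot\cN$. On $\tM$ it equals $\tau(d\,\cdot)$, where $0\neq d=E_{\tM}(z)\in\cC_i$. Let $q\neq0$ be a spectral projection of $d$ on which $d$ is invertible. Conjugating the functional by $d^{-1/2}q$ shows that $\Delta(\cM_i)q$ is amenable relative to $\cM_{\hat k}\ot\cN$. This contradicts \eqref{nonam}.

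For $j\neq i$ we have $\Delta(\cM_j)\subseteq\cC_i$, so $\Delta(\cM_j)$ is amenable relative to $\cM_{\widehat{k(i)}}\ot\cN$. Hence $k(j)\neq k(i)$, and $k$ is a permutation. Since $\cA_i\subseteq\cC_j$ for all $j\neq i$, \eqref{comm} and (F3) give
\begin{equation}\label{Ai}
\Delta(\cM_i)\subseteq\cA_i\prec^s\cM_{k(i)}\ot\cN.
\end{equation}

It remains to show that $k$ is the identity. Using \eqref{Ai} twice, together with (F1), we get
\[
(\Delta\otimes{\rm id})\Delta(\cM_i)\prec\cM_{k(k(i))}\ot\cN\ot\cN.
\]
Now $(\Delta\otimes{\rm id})\Delta=({\rm id}\otimes\Delta_0)\Delta$, where $\Delta_0(v_g)=v_g\otimes v_g$. So (F4) gives $\Delta(\cM_i)\prec\cM_{k(k(i))}\ot\cN$. By \eqref{nonam}, this forces $k(k(i))=k(i)$, and hence $k(i)=i$. Relations \eqref{comm} and \eqref{Ai} now give \eqref{hyp}. \eop

The next lemma provides the reduction to weak mixing. Its proof adapts the argument by which Boutonnet, Ioana and Peterson exclude weakly compact Cartan subalgebras \cite{BIP18}. We use two of their results. Finite products of non-amenable bi-exact groups are properly proximal \cite[Proposition 1.6]{BIP18}. If $\G$ is properly proximal, then the algebra of right invariant elements of $\ell^\infty(\G)/c_0(\G)$ has no left invariant state \cite[Theorem 4.3]{BIP18}.

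\begin{lemma}\label{compact}
Let $\G$ be icc and properly proximal, and assume that $\cM=\cL(\G)^t=\cB\rtimes\La$. Then the maximal compact factor of $\La\ca\cZ(\cB)$ is finite dimensional.
\end{lemma}

\pf Write $\cM=q\cP q$ with $\cP=\mathbb M_k(\cL(\G))$, and normalize the trace so that $\tau(q)=1$. Suppose the lemma fails. Then there are mutually orthogonal, non-zero, finite dimensional $\La$-invariant subspaces $E_m\subseteq L^2(\cZ(\cB))\subseteq L^2(\cP)$.

Let $\varphi_m$ be the state on $\mathbb B(L^2(\cP))$ obtained by averaging the vector states of an orthonormal basis $(\eta)$ of $E_m$. The function $\sum_\eta|\eta|^2$ is $\La$-invariant, hence constant because $\cM$ is a factor. So $\varphi_m(x)=\varphi_m(Jx^*J)=\tau(qxq)$ for $x\in\cP$. Let $\varphi$ be a weak$^*$ cluster point of $(\varphi_m)$. It vanishes on the compact operators.

Let $\cS$ be the $C^*$-algebra of operators that commute with $J\mathbb M_k(\mathbb C\G)J$ modulo compacts. It contains $\cP$. Fix $u=bu_g$ with $b\in\sU(\cB)$, and write $\bar x=JxJ$. Since $\bar uu$ maps each $E_m$ unitarily onto itself, we have $\varphi(T)=\varphi(u^*\bar u^*T\bar uu)$ for all $T$. Take $T\in\cS$ with $\|T\|\leq1$, and $x\in\mathbb M_k(\mathbb C\G)$ with $\|x-u\|_2\leq\varepsilon$. By the Cauchy--Schwarz inequality, with an error of at most $\varepsilon$ at each of the two approximations,
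\[
\varphi(T)\approx\varphi(u^*\bar u^*T\bar xu)=\varphi(u^*\bar u^*\bar xTu)\approx\varphi(u^*\bar u^*\bar uTu)=\varphi(u^*Tu).
\]
So $\varphi|_\cS$ is central for the unitaries $bu_g$. As $\varphi$ is normal on $\cM$, it is $\cM$-central on $\cS$.

Choose finitely many partial isometries $w_j\in\cP$ with $w_j^*w_j\leq q$ and $\sum_jw_jw_j^*=1$. Then $\sum_j\varphi(w_j^*\cdot w_j)$ is a non-zero $\cP$-central positive functional on $\cS$ that vanishes on the compacts. The algebra $\cS$ contains every $f\in\ell^\infty(\G)$ that is right invariant modulo $c_0(\G)$. This contradicts proper proximality. \eop

\noindent{\bf Proof of Theorem \ref{A}.} We may assume that $n\geq2$. By Lemma \ref{compact}, the maximal compact factor of $\La\ca\cZ(\cB)$ has a minimal projection $p$. By ergodicity, $\La\ca\cB$ is induced from $\La_0\ca\cB p$, where $\La_0$ is the stabilizer of $p$. This subgroup has finite index, so it is icc.

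The action $\La_0\ca\cZ(\cB)p$ is weakly mixing. Indeed, a finite dimensional $\La_0$-invariant subspace of $L^2(\cZ(\cB)p)$ generates a finite dimensional $\La$-invariant one, so it lies in $\mathbb Cp$. We can now apply Proposition \ref{verify} and Theorem \ref{criterion} to $p\cM p=\cL(\G)^{t\tau(p)}=\cB p\rtimes\La_0$. \eop

\noindent{\bf Proof of Corollary \ref{B}.} Apply Theorem \ref{A} with $\cB=L^\infty(Y)$. Since $\cB$ is abelian, the fixed point algebra of $\La_{\hat i}\ca\cB p$ is
\[
\cB p\cap(\cB p\rtimes\La_{\hat i})'=\cB p\cap(\cB_i\ot\cM_{\hat i})'=\cB_i.
\]
Hence $\La_i$ preserves $\cB_i$ and fixes $\cB_j$ for $j\neq i$. So the action on $\cB p$ is a product action, and each $\cB_i\rtimes\La_i$ is a factor. Finally, $(\cB_i\rtimes\La_i)\ot\cB_{\hat i}=\cM_i\ot\cB_{\hat i}$. Uniqueness of the central decomposition gives $\cB_i\rtimes\La_i\cong\cM_i$. \eop

\section{A family of finite groups}\label{s:finite}

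From now on, $F$ is the free group on generators $s_1,\dots,s_5$.

\begin{proposition}\label{finite}
There are a constant $\kappa$ and, for every prime $p\geq11$, a finite group $A(p)$ and a homomorphism $\phi_p:F\to A(p)$ with the following properties.
\begin{enumerate}
\item The algebra $\cL(A(p))$ has a minimal central projection of trace $1-p^{-2}$.
\item The element $\phi_p(s_1)$ has order $p$.
\item Let $\Pi$ be a finite set of primes $p\geq11$. Put $A=\prod_{p\in\Pi}A(p)$ and $\phi=(\phi_p)_{p\in\Pi}$. Then every vector $\xi$ in a unitary representation of $A$ satisfies
\[
\max_{a\in A}\|a\xi-\xi\|\leq\kappa\max_{1\leq l\leq5}\|\phi(s_l)\xi-\xi\|.
\]
\end{enumerate}
\end{proposition}

The large irreducible character in (1) is of the type studied by Gagola \cite{Ga83}; see also \cite{GGL14}. The familiar examples with such a character, the affine groups of finite fields, have large abelian quotients and cannot satisfy (3). What matters here is having (1) and (3) together. Our proof of (3) follows the semidirect product method of \cite{ALW01}.

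\medskip
\pf Let $S=\SL_2(\mathbb Z/p)$, and let $V_k$ be the $S$-module of homogeneous polynomials of degree $k$ in $x,y$ over $\mathbb Z/p$. For $k<p$, this module is self-dual and is spanned by the $k$-th powers of linear forms.

\smallskip
\noindent{\it Construction.} Consider the submodule $W=x^pV_{p-3}\oplus y^pV_{p-3}\subseteq V_{2p-3}$, which is isomorphic to $V_1\otimes V_{p-3}$. The surjection
\[
d:W\to V_{p-4},\qquad d(x^pa+y^pb)=\partial_ya-\partial_xb,
\]
is $S$-equivariant, because it corresponds to the Poisson bracket $V_1\otimes V_{p-3}\to V_{p-4}$. The quotient $V_{2p-3}/W$ is isomorphic to $V_1$ through
\[
x^{p-1}y^{p-2}\mapsto x,\qquad x^{p-2}y^{p-1}\mapsto-y,
\]
as one checks on the two elementary unipotent matrices. So $E=V_{2p-3}/\ker d$ fits into an exact sequence of $S$-modules
\[
0\to V_{p-4}\to E\overset{\pi}{\to}V_1\to0.
\]
Let $f\in V_{p-5}$ act on $E$ by $\eta\mapsto\eta+f\pi(\eta)$. Together with the action of $S$, this defines a linear action of $H=V_{p-5}\rtimes S$ on $E$. We put $A(p)=\widehat E\rtimes H$, where $\widehat E$ is the Pontryagin dual of $E$.

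\smallskip
\noindent{\it Proof of (1).} Let $\eta\in E$ be the class of $x^{p-1}y^{p-2}$, so that $\pi(\eta)=x$. Suppose that $(f,s)\in H$ fixes $\eta$. Then $sx=x$, so $sy=y+cx$ for some $c\in\mathbb Z/p$. In $V_{p-4}$ we have
\[
s\eta-\eta=d\big(x^{p-1}((y+cx)^{p-2}-y^{p-2})\big)\in(p-2)(p-3)c\,y^{p-4}+xV_{p-5}.
\]
Since $s\eta-\eta=-fx$, it follows that $c=0$, and then $f=0$. So $\eta$ has trivial stabilizer. Moreover,
\[
|H|=p^{p-4}\cdot p(p^2-1)=p^{p-1}-p^{p-3}=|E\setminus V_{p-4}|.
\]
Hence $H$ acts simply transitively on $E\setminus V_{p-4}$. In $\cL(A(p))=\ell^\infty(E)\rtimes H$, the indicator function of this orbit is therefore a minimal central projection. Its trace is $1-p^{-2}$.

\smallskip
\noindent{\it Proof of (2) and (3).} For $1\leq k\leq p-4$, put $w_k=x^iy^j$, where $i+j=k$ and $i-j\in\{1,2\}$. We first show that every non-trivial character $\chi$ of $V_k$ satisfies
\begin{equation}\label{bias}
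\Big|\frac1{|S|}\sum_{s\in S}\chi(sw_k)\Big|\leq\frac78.
\end{equation}
Write $\chi=\exp(2\pi\sqrt{-1}\,\psi/p)$ with $\psi$ a non-zero linear functional. The function $(\ell,\ell')\mapsto\psi(\ell^i\ell'^j)$ on $V_1\times V_1$ is not identically zero, and it is a homogeneous polynomial of bidegree $(i,j)$. Counting roots in one variable at a time, it is non-zero on at least $(p+1-i)(p-j)$ of the $(p+1)p$ ordered pairs of distinct lines. Since $i,j\leq p/2$, this is at least a quarter of the pairs.

These pairs index the cosets $sT$ of the diagonal torus $T<S$. On such a coset, $\psi(sw_k)$ gets multiplied by $a^{i-j}$, with $a$ ranging over $(\mathbb Z/p)^\times$. When $\psi(sw_k)\neq0$, the evaluation of quadratic Gauss sums bounds the modulus of the average over the coset by $(\sqrt p+1)/(p-1)\leq1/2$. This proves \eqref{bias}.

The group $A(p)$ has normal subgroups
\[
N_0=1<N_1=\widehat{V_1}<N_2=\widehat E<N_3=\widehat E\rtimes V_{p-5},
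\]
and $A(p)=N_3\rtimes S$. The successive quotients are the $S$-modules $V_1$, $V_{p-4}$ and $V_{p-5}$. Let $\phi_p(s_1),\phi_p(s_2)\in S$ be the two elementary unipotent matrices. Then (2) holds. For $l=1,2,3$, let $\phi_p(s_{l+2})\in N_l$ be a lift of the vector $w_k$ of $N_l/N_{l-1}\cong V_k$.

Fix $\Pi$, and let $S$ and $N_l$ now denote the products of these groups over $p\in\Pi$. Put $\delta=\max_l\|\phi(s_l)\xi-\xi\|$. By Selberg's theorem, $\SL_2(\mathbb Z)$ has property $(\tau)$ with respect to its congruence subgroups \cite[Section 4.4]{Lu94}. So there is an absolute constant $C$ with $\|s\xi-\xi\|\leq C\delta$ for all $s\in S=\SL_2(\mathbb Z/\prod_{p\in\Pi}p)$. Consequently, the operators
\[
T_l=\frac1{|S|}\sum_{s\in S}s\phi(s_{l+2})s^{-1}
\]
satisfy $\|T_l\xi-\xi\|\leq(2C+1)\delta$.

Let $\xi_l$ be the projection of $\xi$ onto the subrepresentation of $N_l$-invariant vectors. Then $\xi_{l-1}-\xi_l$ lies in the subrepresentation on which $N_l$ acts through non-trivial characters of $N_l/N_{l-1}$. On the eigenspace of such a character, $T_l$ is the product over $p\in\Pi$ of averages as in \eqref{bias}. At least one of these is for a non-trivial character, so $T_l$ has norm at most $7/8$ on this subrepresentation. Therefore $\|\xi_{l-1}-\xi_l\|\leq8(2C+1)\delta$, and $\|\xi-\xi_3\|\leq24(2C+1)\delta$. Since $A=N_3S$, property (3) holds with $\kappa=C+48(2C+1)$. \eop

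\section{Failure of product rigidity for full factors}\label{s:counter}

Choose increasing primes $p_m\geq11^m$, $m\geq1$. Write $A_m=A(p_m)$ and $\phi_m=\phi_{p_m}$. Let $z_m\in\cL(A_m)$ be the projection from Proposition \ref{finite}(1). Define
\[
G_1=F,\qquad G_{m+1}=(G_m\times A_m)*\mathbb Z.
\]
Each $G_m$ is finitely generated, virtually free and icc. Let $r_1={\rm id}_F$. Let $r_{m+1}:G_{m+1}\to F$ agree with $r_m$ on $G_m\times1$ and be trivial on $A_m$ and on $\mathbb Z$. Put $\psi_m=\phi_m\circ r_m:G_m\to A_m$. We define $G$ as the inductive limit of the embeddings
\[
\iota_m:G_m\to G_{m+1},\qquad\iota_m(g)=(g,\psi_m(g))\in G_m\times A_m.
\]

Fix $n\geq2$, with indices read modulo $n$. We define $\La$ as the inductive limit of the groups $\La^{(m)}=G_m^n$ along the embeddings
\[
\jmath_m\big((g_i)_i\big)=\big((g_i,\psi_m(g_{i-1}))\big)_i.
\]
Thus $\jmath_m=c_m\circ\iota_m^n$, where $c_m$ is the automorphism of $G_m^n\times A_m^n$ that cyclically permutes the copies of $A_m$ and fixes $G_m^n$. The maps $r_m$ are compatible with both systems. They define surjections $r:G\to F$ and $\bar r:\La\to F^n$.

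We use the following standard facts about a free product $H*\mathbb Z$ with $H$ infinite. The subgroup $H$ is malnormal. The centralizer of a non-trivial element is either infinite cyclic or contained in a conjugate of $H$.

\begin{proposition}\label{full}
The algebra $\cL(G)$ is a full factor.
\end{proposition}

\pf View each $G_m$ as a subgroup of $G$ through the maps $\iota_m$. An element $g\in G_m$ normalizes $A_m$ and acts on it as conjugation by $\phi_m(r(g))$. Since all $A_l$ lie in $\ker r$, they commute pairwise. So $K_m=\bigoplus_{l\geq m}A_l$ is a subgroup of $G$ normalized by $G_m$.

For $m\geq2$, let $D_m$ be the kernel of the canonical retraction $G_m\to G_{m-1}\times A_{m-1}$. It is a non-abelian free group contained in $\ker r$, so it commutes with $K_m$.

We claim that every $g\in G\setminus K_m$ has cyclic centralizer in $D_m$. Suppose that the centralizer $C$ of $g\in G$ in $D_m$ is not cyclic. If $g\in G_{l+1}$ with $l\geq m$, then $g$ commutes with a non-trivial element of the free factor $G_l\times A_l$, and so it belongs to that factor. Hence $g=g'a$ with $g'\in\iota_l(G_l)$ and $a\in A_l$, and $g'$ still commutes with $C$. By descending induction, $g\in g''K_m$ for some $g''\in G_m$ commuting with $C$. The group $C$ is not cyclic and meets every conjugate of $G_{m-1}\times A_{m-1}$ trivially. So $g''=e$, which proves the claim.

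Consequently, the conjugation representation of $D_m$ on $\ell^2(G\setminus K_m)$ is weakly contained in the regular representation. In particular, it has no almost invariant vectors. Let $(x_k)$ be a sequence in the unit ball of $\cL(G)$ that asymptotically commutes with every element. Then
\begin{equation}\label{into}
\|x_k-E_{\cL(K_m)}(x_k)\|_2\to0\quad\text{for every }m\geq2.
\end{equation}

Put $\delta_k=\max_l\|[x_k,u_{s_l}]\|_2$ and $\varepsilon_m=\sum_{l\geq m}p_l^{-2}$. Let $A=A_m\times\dots\times A_{m'}$ and $y=E_{\cL(A)}(x_k)$. The group $F$ normalizes $A$ and acts on it through $(\phi_m,\dots,\phi_{m'})$. Applying Proposition \ref{finite}(3) to the conjugation representation, we get
\[
\|y-E_{\cZ(\cL(A))}(y)\|_2\leq\kappa\delta_k.
\]
The center of $\cL(A)$ has the minimal projection $z_m\cdots z_{m'}$, whose trace is at least $1-\varepsilon_m$. Hence $\|y-\tau(x_k)\|_2\leq\kappa\delta_k+2\varepsilon_m^{1/2}$. Letting $m'\to\infty$ and using \eqref{into}, we obtain $\limsup_k\|x_k-\tau(x_k)\|_2\leq2\varepsilon_m^{1/2}$. Since $m$ is arbitrary, $(x_k)$ is asymptotically scalar. Constant sequences show in particular that $\cL(G)$ is a factor. \eop

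\begin{proposition}\label{iso}
We have $\cL(G^n)\cong\cL(\La)$.
\end{proposition}

\pf Extend all group embeddings to the von Neumann algebras. The projection $q_m=z_m^{\otimes n}$ is central in $\cL(G_m^n\times A_m^n)$, is fixed by $c_m$, and satisfies $\tau(1-q_m)\leq np_m^{-2}$. Since $\cL(A_m^n)q_m$ is a matrix algebra, $c_m$ is inner on it. So there is a unitary $w_m\in\cL(A_m^n)$ with $c_m(y)q_m=w_myw_m^*q_m$ for all $y\in\cL(G_m^n\times A_m^n)$. Therefore
\begin{equation}\label{close}
\|\jmath_m(x)-w_m\iota_m^n(x)w_m^*\|_2\leq2\sqrt n\,p_m^{-1}\|x\|\quad\text{for all }x\in\cL(G_m^n).
\end{equation}

Define unitaries $U_m\in\cL(G_m^n)$ by $U_1=1$ and $U_{m+1}=\jmath_m(U_m)w_m$. Regard $\theta_m={\rm ad}(U_m)$ as a trace preserving isomorphism from $\cL(G_m^n)\subseteq\cL(G^n)$ onto $\cL(\La^{(m)})\subseteq\cL(\La)$. By \eqref{close},
\[
\|\theta_{m+1}(x)-\theta_m(x)\|_2\leq2\sqrt n\,p_m^{-1}\|x\|\quad\text{for all }x\in\cL(G_m^n).
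\]
As $\sum_mp_m^{-1}<\infty$, the maps $\theta_m$ converge pointwise in $\|\cdot\|_2$ on $\bigcup_m\cL(G_m^n)$. The limit is a trace preserving $*$-homomorphism, and it extends to an embedding $\theta:\cL(G^n)\to\cL(\La)$. Every element of the unit ball of $\cL(\La^{(m)})$ lies within $2\sqrt n\sum_{l\geq m}p_l^{-1}$ of the range of $\theta$. Letting $m\to\infty$, we see that $\theta$ is onto. \eop

\begin{proposition}\label{indec}
If $X\times Y$ is a finite index subgroup of $\La$, then $X$ or $Y$ is trivial.
\end{proposition}

\pf We first observe that if two commuting subgroups $X_0,Y_0\leqslant G_m$ are normalized by a finite index subgroup, then one of them is trivial. Write $G_m=H*\mathbb Z$ with $H$ infinite, and suppose that both are non-trivial. Then $X_0$ is either infinite cyclic or contained in a conjugate of $H$. In the first case its elements have finite conjugacy classes. In the second case, malnormality places the normalizer of $X_0$ inside that conjugate, which has infinite index. Both cases are impossible.

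Assume that $X\neq1$. Let $I$ be the set of indices $i$ such that, for some $m$, the projection of $X\cap\La^{(m)}$ to the $i$-th coordinate is non-trivial. By the formula for $\jmath_m$, this then holds for all larger $m$. The set $I$ is non-empty.

Let $i\in I$. By the observation, $Y\cap\La^{(m)}$ has trivial $i$-th coordinate for every $m$. Hence $\bar r(Y)$ has trivial $i$-th coordinate, and $\bar r(X)$ projects onto a finite index subgroup of the $i$-th copy of $F$. Choose $x\in X$ and $d\geq1$ with $\bar r(x)_i=s_1^d$. Take $m$ so large that $x\in\La^{(m)}$ and $p_m>d$. The $(i+1)$-th coordinate of $\jmath_m(x)$ has $A_m$-component $\phi_m(s_1^d)$, which is non-trivial by Proposition \ref{finite}(2). So $i+1\in I$.

It follows that $I$ contains every index. Therefore $Y$ is trivial. \eop

\noindent{\bf Proof of Theorem \ref{C}.} By Propositions \ref{full} and \ref{iso}, $\cL(G)$ is a full factor and $\cL(\La)\cong\cL(G^n)$. In particular, $G$ and $\La$ are icc. The last assertion is Proposition \ref{indec}. \eop

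\end{document}
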